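\documentclass[preprint,11pt]{elsarticle}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}

\begin{document}
\begin{frontmatter}
\title{Limit laws for cyclotomic generating functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cyclotomic generating functions are polynomials with nonnegative integer
coefficients whose nonzero roots are roots of unity.
We show that their standardized limit laws are exactly the Lee--Yang laws
of variance one, which solves a problem of Billey and Swanson.
We also determine the limit laws of the unimodal and of the log-concave
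cyclotomic generating functions.
The proof isolates one reciprocal quadratic factor of a cyclotomic
polynomial and packs the others into log-concave blocks of negligible
total variance.
Consequences include new limit laws, an equivalent form of the Riemann
hypothesis, sharp thresholds for positivity and log-concavity, and a
counterexample to a majorization conjecture of Billey and Swanson.
\end{abstract}
\begin{keyword}
cyclotomic generating function \sep limit law \sep Lee--Yang property
\sep log-concavity \sep reciprocal quadratic factors
\MSC[2020] 05A16\sep 05A20\sep 60F05\sep 11C08
\end{keyword}
\end{frontmatter}

\section{Introduction}

Let $\Phi_m(q)$ be the $m$th cyclotomic polynomial, and write
$[m]=1+q+\cdots+q^{m-1}$.
Following Billey and Swanson~\cite{BS24}, we call a nonzero polynomial a
\emph{cyclotomic generating function} (CGF) if its coefficients are
nonnegative integers and each of its zeros is $0$ or a root of unity.
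Examples are the $q$-factorials, the Gaussian polynomials, and the major
index enumerators of standard Young tableaux.
Nonnegativity is a real restriction: $\Phi_2\Phi_6=1+q^3$ is a CGF,
while $\Phi_6=1-q+q^2$ is not.

A nonzero polynomial $F(q)=\sum_k a_kq^k$ with nonnegative coefficients
defines a random variable $X_F$ by $\mathbb P(X_F=k)=a_k/F(1)$.
Let $\sigma_F$ be its standard deviation.
If $F$ is not a monomial, its \emph{standardized law} $\nu_F$ is the law of
\[
(X_F-\E X_F)/\sigma_F .
\]
All limits of laws in this paper are weak limits.

For many families of CGFs the limit is normal, as Chen, Wang and
Wang~\cite{CWW} proved for the $q$-Catalan numbers.
Billey, Konvalinka and Swanson~\cite{BKS} showed that the continuous limits
for the major index on tableaux are the normal and Irwin--Hall laws.
For other $q$-hook formulas, Billey and Swanson~\cite{BS22} obtained the
\emph{DUSTPAN laws}, that is, laws of independent sums of a normal
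variable and countably many uniform variables.
More recent papers treat positivity and unimodality for particular
quotients of $q$-integers~\cite{GLY,Qin,YZ}.

A probability law on $\R$ is a \emph{Lee--Yang law} if its characteristic
function has the form
\begin{equation}\label{eq:LY}
\varphi(t)=e^{-bt^2/2}\prod_j\left(1-\frac{t^2}{\tau_j^2}\right),
\qquad b\ge0,\quad \tau_j>0,\quad \sum_j\tau_j^{-2}<\infty .
\end{equation}
The product may be empty, finite or infinite, and the variance is
$b+2\sum_j\tau_j^{-2}$.
Newman~\cite{Newman} studied these laws in connection with the Ising model.
Hwang and Zacharovas~\cite{HZ} proved that every standardized limit law of
polynomials with nonnegative coefficients and zeros on the unit circle has
the form~\eqref{eq:LY}.
They gave several non-normal examples, among them the arcsine law, allowing
zeros that are not roots of unity.

We call $\sum_ka_kq^k$ \emph{unimodal} if its coefficients are nonnegative
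and first weakly increase and then weakly decrease.
We call it \emph{log-concave} if its coefficients are nonnegative, have no
internal zeros, and satisfy $a_k^2\ge a_{k-1}a_{k+1}$.
Log-concave polynomials are unimodal.
A law on $\R$ is \emph{unimodal} if its distribution function is convex to
the left of some point and concave to the right of it.
It is \emph{log-concave} if it is a point mass or has a log-concave density.
The following facts are classical.

\begin{lemma}[{\cite[Propositions~1 and~2]{Stanley}}]\label{lem:product}
A product of palindromic unimodal polynomials is palindromic and unimodal.
A product of log-concave polynomials is log-concave.
\end{lemma}

\begin{lemma}[{\cite[Chapters~1 and~2]{DJ}}]\label{lem:laws}
The unimodal laws and the log-concave laws are each closed under weak
limits. A convolution of log-concave laws is log-concave.
A symmetric unimodal law is a mixture of uniform laws on intervals
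$[-y,y]$ with $y\ge0$.
\end{lemma}

Billey and Swanson~\cite{BS24} posed the problem of describing the closure
of the set of all standardized laws of CGFs.
Our main theorem gives this description.

\begin{theorem}\label{thm:main}
Let $\nu$ be a probability law on $\R$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item There are CGFs $F_n$ with $\nu_{F_n}\to\nu$ if and only if $\nu$ is a
Lee--Yang law of variance one.
\item There are unimodal CGFs $F_n$ with $\sigma_{F_n}\to\infty$ and
$\nu_{F_n}\to\nu$ if and only if $\nu$ is a unimodal Lee--Yang law of
variance one.
\item There are log-concave CGFs $F_n$ with $\sigma_{F_n}\to\infty$ and
$\nu_{F_n}\to\nu$ if and only if $\nu$ is a log-concave Lee--Yang law of
variance one.
\end{enumerate}
In each case the $F_n$ can be taken of the form
\begin{equation}\label{eq:form}
(1+q)^K\Phi_{m_1}(q)\cdots\Phi_{m_M}(q).
\end{equation}
\end{theorem}

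The condition $\sigma_{F_n}\to\infty$ excludes discrete limits, such as
those of constant sequences.
Necessity in~(1) is the theorem of Hwang and Zacharovas.
The new content is the converse, which to our knowledge was not known even
for arbitrary zeros on the unit circle.
It shows that integrality of the coefficients places no constraint on the
limit.

The method comes from the proof by Wang and Zheng~\cite{WZ} that the
alternating Eulerian polynomials are log-concave.
They split a polynomial into reciprocal quadratic factors, group weak
factors with enough strong ones to form log-concave blocks, and multiply
the blocks.
In our problem, integrality forces each zero that we want to be accompanied
by all of its Galois conjugates.
We treat the unwanted conjugates as weak factors and use $1+q$ as the
strong factor.
For suitable indices $m_j$, the resulting blocks are invisible in the limit.

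Section~2 sets up the factorization and bounds the total variance of the
weak factors.
Section~3 shows that positivity, unimodality and log-concavity survive
truncation of~\eqref{eq:LY} and passage to polynomials.
Section~4 contains the block criterion and the proof of
Theorem~\ref{thm:main}, and Section~5 draws consequences.

\section{Factorization and weak-factor estimates}

For $0<\theta<\pi$, put
\begin{equation}\label{eq:Q}
Q_\theta(q)=1-2q\cos\theta+q^2
=\sin^2\frac\theta2\,(1+q)^2+\cos^2\frac\theta2\,(1-q)^2 .
\end{equation}
Up to a positive constant and a power of $q$, neither of which affects the
standardized law, every CGF has the form
\begin{equation}\label{eq:factor}
F(q)=(1+q)^K\prod_{j=1}^MQ_{\theta_j}(q).
\end{equation}
Any product~\eqref{eq:factor} is palindromic.
Whatever the signs of its coefficients, we define
\begin{align}
\widehat F(u)&=e^{-iu\deg F/2}\,\frac{F(e^{iu})}{F(1)}
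=\cos^K\frac u2\,\prod_{j=1}^M
\left(1-\frac{\sin^2(u/2)}{\sin^2(\theta_j/2)}\right),\label{eq:hat}\\
v(F)&=-\widehat F''(0)=\frac K4+\sum_{j=1}^M\frac1{2\sin^2(\theta_j/2)}.
\label{eq:var}
\end{align}
Thus $v$ is additive over products.
When the coefficients are nonnegative, $\widehat F$ is the characteristic
function of $X_F-\E X_F$, and $v(F)=\sigma_F^2$.

For completeness we prove the necessary condition of~\cite{HZ}.

\begin{proposition}\label{prop:necessary}
Let $F_n$ be nonconstant products~\eqref{eq:factor} with nonnegative
coefficients. If $\nu_{F_n}\to\nu$, then $\nu$ is a Lee--Yang law of
variance one.
\end{proposition}

\begin{proof}
The function $\varphi_n(z)=\widehat F_n(z/\sigma_{F_n})$ is even, entire
and of exponential type, and its zeros are real.
Hadamard's theorem, applied to $\varphi_n(\sqrt w)$, gives
\[
\varphi_n(z)=\prod_j\left(1-\frac{z^2}{\tau_{n,j}^2}\right),
\qquad 2\sum_j\tau_{n,j}^{-2}=-\varphi_n''(0)=1 .
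\]
Hence $|\varphi_n(z)|\le e^{|z|^2/2}$.
By Vitali's theorem, $\varphi_n$ converges locally uniformly to an even
entire function $\varphi$ extending the characteristic function of $\nu$.
It satisfies $\varphi''(0)=-1$ and $|\varphi(z)|\le e^{|z|^2/2}$.
By Hurwitz's theorem its zeros $\pm\tau_j$ are real, and
$2\sum_j\tau_j^{-2}\le1$.
As $\varphi(\sqrt w)$ has order at most one, Hadamard's theorem
gives~\eqref{eq:LY} with $b=1-2\sum_j\tau_j^{-2}\ge0$.
\end{proof}

The next lemma says that one quadratic factor carries almost all of
$v(\Phi_m)$ when $m$ is divisible by all small primes.

\begin{lemma}\label{lem:weak}
Let $Z$ be a positive integer and let $m\ge3$ be a multiple of $Z!$.
Then $W_m=\Phi_m/Q_{2\pi/m}$ is a product of factors $Q_\theta$, and
\[
v(W_m)\le\frac{m^2}{8Z}.
\]
\end{lemma}

\begin{proof}
The polynomial $W_m$ is the product of the $Q_{2\pi k/m}$ with $1<k<m/2$
and $\gcd(k,m)=1$. Each such $k$ exceeds $Z$, and
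$\sin(\pi k/m)\ge2k/m$. Therefore~\eqref{eq:var} gives
$v(W_m)\le\frac{m^2}{8}\sum_{k>Z}k^{-2}\le m^2/(8Z)$.
\end{proof}

We also need the coefficients of a product~\eqref{eq:factor}.
The polynomials $p_r$ below are rescaled Krawtchouk polynomials.

\begin{lemma}\label{lem:coeff}
Let $F$ be as in~\eqref{eq:factor}, let $n=K+2M$, and let $N>0$.
Define $p_{-1}=0$, $p_0=1$ and
\begin{equation}\label{eq:rec}
\frac{n-r}{4N^2}\,p_{r+1}(x)=-x\,p_r(x)-r\,p_{r-1}(x)
\qquad(0\le r<2M).
\end{equation}
Put $H=\sum_{r=0}^Me_rp_{2r}$, where $e_r$ is the $r$th elementary
symmetric function of the numbers $\cot^2(\theta_j/2)/(4N^2)$.
Then $H$ is an even polynomial of degree at most $2M$, and for some $C>0$,
\begin{equation}\label{eq:coeff}
[q^k]F=C\binom nk H\!\left(\frac{k-n/2}{N}\right)
\qquad(0\le k\le n).
\end{equation}
\end{lemma}

\begin{proof}
Let $P_r=(2N)^r(1-q)^r(1+q)^{n-r}$. Differentiation gives
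\[
nP_r-2qP_r'=\frac{n-r}{2N}P_{r+1}+2Nr\,P_{r-1}.
\]
Take coefficients of $q^k$ and write $n-2k=-2Nx$.
By induction on $r$ we obtain $[q^k]P_r=\binom nkp_r(x)$.
By~\eqref{eq:Q}, $F=C\sum_re_rP_{2r}$ with $C=\prod_j\sin^2(\theta_j/2)$,
which proves~\eqref{eq:coeff}.
Finally, \eqref{eq:rec} shows that $p_r$ has degree $r$ and the parity
of~$r$.
\end{proof}

Formula~\eqref{eq:coeff} will be used together with the bound
\begin{equation}\label{eq:binom}
\log\frac{\binom nk^2}{\binom n{k-1}\binom n{k+1}}
=\log\left(1+\frac1k\right)+\log\left(1+\frac1{n-k}\right)
\ge\frac1{k+1}+\frac1{n-k+1}\ge\frac4{n+2},
\end{equation}
valid for $0<k<n$.

\section{Shape under truncation and discretization}

We handle the three parts of Theorem~\ref{thm:main} together.
For an even smooth function $f$ on $\R$, consider the conditions
\begin{enumerate}[label=$(\mathrm S_{\arabic*})$]
\item $f>0$ everywhere;
\item $f>0$ and $f'(x)/x<0$ everywhere, where $f'(x)/x$ means $f''(0)$ at
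$x=0$;
\item $f>0$ and $(\log f)''<0$ everywhere.
\end{enumerate}
A palindromic polynomial with positive coefficients is said to be of
\emph{type}~$1$. It is of \emph{type}~$2$ if it is also unimodal, and of
\emph{type}~$3$ if it is also log-concave.
Likewise, every symmetric law is of type~$1$, and it is of type~$2$ or~$3$
if it is unimodal or log-concave, respectively.
Throughout, $\kappa\in\{1,2,3\}$, $D=d/dx$, and
$g_b(x)=(2\pi b)^{-1/2}e^{-x^2/(2b)}$.

\begin{lemma}\label{lem:smooth}
If $\nu$ is a law of type $\kappa$ and $\varepsilon>0$, then
$f=\nu*g_\varepsilon$ satisfies $(\mathrm S_\kappa)$.
\end{lemma}

\begin{proof}
The function $f$ is even, smooth and positive, which settles $\kappa=1$.

For $\kappa=2$, Lemma~\ref{lem:laws} writes $\nu$ as the uniform law on
$[-Y,Y]$ with a random $Y\ge0$. For $x>0$,
\[
f'(x)=\E\,\frac{g_\varepsilon(x+Y)-g_\varepsilon(x-Y)}{2Y}
=-g_\varepsilon(x)\,\E\!\left[e^{-Y^2/(2\varepsilon)}
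\frac{\sinh(xY/\varepsilon)}{Y}\right]
\le-\frac x\varepsilon\,g_\varepsilon(x)\,\E e^{-Y^2/(2\varepsilon)},
\]
with the quotients read as limits when $Y=0$.
Dividing by $x$, and then also letting $x\to0$, gives $(\mathrm S_2)$.

For $\kappa=3$, write $f=u*g$ with $g=g_{\varepsilon/2}$ and $u=\nu*g$.
By Lemma~\ref{lem:laws}, $\alpha=u'/u$ is nonincreasing.
It is not constant, because $u$ is integrable.
The function $\beta=g'/g$ is strictly decreasing.
Fix $x$, and let $Y,Y'$ be independent with the positive density
$u(y)g(x-y)/f(x)$. Since $f'=u'*g=u*g'$ and $f''=u'*g'$,
\begin{align*}
(\log f)''(x)
&=\E[\alpha(Y)\beta(x-Y)]-\E\alpha(Y)\,\E\beta(x-Y)\\
&=\tfrac12\,\E\bigl[(\alpha(Y)-\alpha(Y'))(\beta(x-Y)-\beta(x-Y'))\bigr]<0 .
\qedhere
\end{align*}
\end{proof}

Deleting factors from~\eqref{eq:LY} can destroy positivity.
In the presence of a Gaussian factor, however, all sufficiently distant
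zeros can be deleted at once.
The proof uses exponential tilting, as do the results on high powers of
polynomials in~\cite{MS,OR}.

\begin{lemma}\label{lem:truncate}
Let $f$ be the density of a Lee--Yang law~\eqref{eq:LY} with $b>0$, and
suppose that $f$ satisfies $(\mathrm S_\kappa)$.
Then, for all sufficiently large $M$, so does
\begin{equation}\label{eq:fM}
f_M=\prod_{j\le M}\left(1+\tau_j^{-2}D^2\right)g_b .
\end{equation}
\end{lemma}

\begin{proof}
Integration by parts gives, for complex $z$,
\begin{equation}\label{eq:Lambda}
\Lambda_M(z):=\int_\R e^{zx}f_M(x)\,dx
=e^{bz^2/2}\prod_{j\le M}\left(1+\frac{z^2}{\tau_j^2}\right).
\end{equation}

\noindent\textbf{Step 1. Controlling the tails uniformly in $M$.}
We claim that there is $R>0$ such that
\begin{equation}\label{eq:tail}
f_M(x)>0\quad\text{and}\quad(\log f_M)''(x)<0
\qquad\text{for all $M$ and all $x\ge R$}.
\end{equation}
Let $V=b+2\sum_j\tau_j^{-2}$. For $s\ge0$,
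\[
bs\le\frac{\Lambda_M'(s)}{\Lambda_M(s)}
=bs+\sum_{j\le M}\frac{2s}{s^2+\tau_j^2}\le Vs .
\]
Given $x>0$ and $M$, we can therefore choose $s\ge x/V$ with
$\Lambda_M'(s)/\Lambda_M(s)=x$. Put
\[
w(y)=\frac{e^{s(x+y)}f_M(x+y)}{\Lambda_M(s)},
\qquad E(z)=(1+z)e^{-z}.
\]
By~\eqref{eq:Lambda} and the choice of $s$,
\[
\psi(t):=\int_\R e^{ity}w(y)\,dy
=e^{-itx}\frac{\Lambda_M(s+it)}{\Lambda_M(s)}
=e^{-bt^2/2}\prod_{j\le M}
E\!\left(\frac{it}{s+i\tau_j}\right)E\!\left(\frac{it}{s-i\tau_j}\right).
\]
Let $\delta=\sum_j\bigl((x/V)^2+\tau_j^2\bigr)^{-1}$, summed over all $j$.
This number does not depend on $M$, and it tends to $0$ as $x\to\infty$.
The squared moduli of the arguments of $E$ add up to at most $2\delta t^2$.

From $|1+z|^2\le e^{2\operatorname{Re}z+|z|^2}$ we get
$|E(z)|\le e^{|z|^2/2}$ for all $z$.
Also $|\log E(z)|\le|z|^2$ for $|z|\le1/2$. Hence
\[
|\psi(t)|\le e^{-(b/2-\delta)t^2}\quad(t\in\R),
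\]
and $\psi(t)=e^{-bt^2/2+\eta}$ with $|\eta|\le2\delta t^2$ whenever
$\delta t^2\le1/4$. By dominated convergence,
\[
\int_\R(1+t^2)\bigl|\psi(t)-e^{-bt^2/2}\bigr|\,dt\longrightarrow0
\qquad(x\to\infty),
\]
uniformly in $M$.
Fourier inversion gives $w^{(r)}(0)\to g_b^{(r)}(0)$ for $r=0,1,2$, with
the same uniformity.
Now $f_M(x)$ has the sign of $w(0)$, and
$(\log f_M)''(x)=(\log w)''(0)\to-1/b$. This proves~\eqref{eq:tail}.

\medskip
\noindent\textbf{Step 2. Controlling the central interval.}
Choose $J$ with $\sum_{j>J}\tau_j^{-2}\le b/4$.
For all $M$ and all real $t$,
\[
|\Lambda_M(it)|\le e^{-bt^2/4}\prod_{j\le J}(1+t^2/\tau_j^2),
\]
and $\Lambda_M(it)\to\varphi(t)$ as $M\to\infty$.
By Fourier inversion, $f_M^{(r)}\to f^{(r)}$ uniformly for $r=0,1,2$.
Since $f_M'(x)/x=\int_0^1f_M''(\lambda x)\,d\lambda$, we also have
$f_M'(x)/x\to f'(x)/x$ uniformly.
So for large $M$ the strict inequalities in $(\mathrm S_\kappa)$ hold for
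$f_M$ on $[-R,R]$.

As $f_M$ is even, \eqref{eq:tail} finishes the cases $\kappa=1,3$.
For $\kappa=2$, the function $(\log f_M)'$ is negative at $R$ and decreasing
on $[R,\infty)$, so it remains negative there.
\end{proof}

We now pass from the functions~\eqref{eq:fM} to polynomials.

\begin{proposition}\label{prop:discrete}
Fix $b,\tau_1,\ldots,\tau_M>0$ such that the function $f_M$
in~\eqref{eq:fM} satisfies $(\mathrm S_\kappa)$.
Let $N\to\infty$ through a sequence of real numbers, and let
\[
G_N=(1+q)^K\prod_{j=1}^MQ_{\theta_j},
\]
where $K$ and $\theta_j$ depend on $N$ and satisfy $K/(4N^2)\to b$ and
$N\theta_j\to\tau_j$. Then $G_N$ is of type $\kappa$ for all large $N$.
\end{proposition}

\begin{proof}
Write $f_M=hg_b$, where $h$ is an even polynomial of degree exactly $2M$.
Let $n=K+2M$, and let $H_N$ be the polynomial that Lemma~\ref{lem:coeff}
attaches to $G_N$.
Differentiating $bg_b'=-xg_b$ gives
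$bg_b^{(r+1)}=-xg_b^{(r)}-rg_b^{(r-1)}$, which is the limit of the
recurrence~\eqref{eq:rec}.
Thus $p_r\to g_b^{(r)}/g_b$ coefficientwise.
Since $\cot^2(\theta_j/2)/(4N^2)\to\tau_j^{-2}$, it follows that
$H_N\to h$ coefficientwise.

The polynomial $h$ is positive, so $h(x)\ge c(1+x^2)^M$ for some $c>0$.
As $H_N$ is even and has degree at most $2M$, we obtain
\begin{equation}\label{eq:uniform}
\frac{H_N}{h}\to1,\qquad
\frac{H_N'}{xH_N}\to\frac{h'}{xh},\qquad
(\log H_N)''\to(\log h)''
\qquad\text{uniformly on $\R$}.
\end{equation}
By~\eqref{eq:coeff}, the coefficients $a_0,\ldots,a_n$ of $G_N$ are positive
for large $N$. This is the case $\kappa=1$.

Suppose that $\kappa=2$. Then $h'/(xh)<1/b$ everywhere, and $h'/(xh)$
tends to $0$ at infinity.
By~\eqref{eq:uniform} there is $\gamma<1/b$ such that
$(\log H_N)'(x)\le\gamma x$ for all $x\ge0$ and all large $N$.
For $n/2\le k<n$ put $y=k-(n-1)/2$. Then
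\[
\log\frac{a_{k+1}}{a_k}
\le\log\frac{n+1-2y}{n+1+2y}+\int_{(y-1/2)/N}^{(y+1/2)/N}\gamma x\,dx
\le y\left(\frac{\gamma}{N^2}-\frac4{n+1}\right).
\]
The last bracket is negative for large $N$, because $4N^2/n\to1/b$.
Since $G_N$ is palindromic, it is unimodal.

Suppose that $\kappa=3$. In the same way there is $\gamma<1/b$ with
$(\log H_N)''\le\gamma$ on $\R$ for large $N$.
A second difference of $\log H_N$ with step $1/N$ is then at most
$\gamma/N^2$. By~\eqref{eq:binom},
\[
\log\frac{a_k^2}{a_{k-1}a_{k+1}}\ge\frac4{n+2}-\frac\gamma{N^2}>0
\qquad(0<k<n)
\]
for large $N$.
\end{proof}

\section{Proof of Theorem~\ref*{thm:main}}

The polynomials $G_N$ need not have integer coefficients.
The following block criterion lets us supply the missing conjugate zeros.
Multipliers that remove negative coefficients go back to
Poincar\'e~\cite{Poincare}, and Handelman~\cite{Handelman} determined when
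$(1+q)^K(1+q^m)$ is log-concave.
Here we need a bound on the exponent that is linear in the variance.

\begin{proposition}\label{prop:block}
Let $W$ be a product of factors $Q_\theta$ with $0<\theta<\pi$. Then
\[
B=(1+q)^{\lfloor8v(W)\rfloor}\,W
\]
has positive coefficients and is log-concave, and $v(B)\le3v(W)$.
\end{proposition}

\begin{proof}
First take a single factor $W=Q_\theta$. The degree of $B$ is
\[
n=\left\lfloor\frac4{\sin^2(\theta/2)}\right\rfloor+2\ge6 .
\]
Lemma~\ref{lem:coeff} with $M=N=1$ gives
\[
H(x)=1+\cot^2\frac\theta2\cdot\frac{4x^2-n}{n(n-1)}.
\]
This is a positive multiple of $x^2+A$, where
\[
A=\frac n4\left((n-1)\tan^2\frac\theta2-1\right)\ge\frac{3n}4,
\]
since $(n-1)\sin^2(\theta/2)>4$. Hence $H>0$ and
\[
(\log H)''=\frac{2(A-x^2)}{(A+x^2)^2}\le\frac2A\le\frac8{3n}\le\frac4{n+2}.
\]
By~\eqref{eq:coeff} and~\eqref{eq:binom}, the block $B$ has positive
coefficients and is log-concave.

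For $W=\prod_jQ_{\theta_j}$ we have
$\sum_j\lfloor8v(Q_{\theta_j})\rfloor\le\lfloor8v(W)\rfloor$.
So $B$ is a product of one block for each $j$ and a power of $1+q$, and
Lemma~\ref{lem:product} applies.
The bound on $v(B)$ follows from~\eqref{eq:var}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
\noindent\textbf{Step 1. Necessity.}
In all three parts, Proposition~\ref{prop:necessary} shows that $\nu$ is a
Lee--Yang law of variance one.

For (2) and (3), write $F=F_n$ and $\pi_k=\mathbb P(X_F=k)$.
Let $U$ be uniform on $[0,1]$ and independent of $X_F$.
Then $X_F+U$ has density $\pi_{\lfloor x\rfloor}$.
Since $\sigma_F\to\infty$, the law of $(X_F+U-\E X_F)/\sigma_F$ tends to
$\nu$. If $F$ is unimodal, so is this law, and Lemma~\ref{lem:laws} shows
that $\nu$ is unimodal.

Suppose that $F$ is log-concave, and let $\pi^*=\max_k\pi_k$.
At distance $L=\lceil2/\pi^*\rceil$ from a mode we have $\pi_k\le\pi^*/2$.
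By log-concavity, $\pi_k\le2^{-r}$ at distance at least $rL$.
Thus $\sigma_F$ is bounded in terms of $L$, and therefore $\pi^*\to0$.
Interpolate $\log\pi_k$ linearly between consecutive points of the support.
The resulting log-concave function, extended by zero, differs from
$\pi_{\lfloor x\rfloor}$ in $L^1$ by at most
$\sum_{k\in\mathbb Z}|\pi_{k+1}-\pi_k|=2\pi^*$.
After normalizing and rescaling, we obtain log-concave laws tending to
$\nu$. By Lemma~\ref{lem:laws}, $\nu$ is log-concave.

\medskip
\noindent\textbf{Step 2. Sufficiency for finitely many zeros.}
Let $\mathcal C_\kappa$ be the set of limits of sequences $\nu_{F_n}$,
where the $F_n$ are CGFs of type $\kappa$ and of the form~\eqref{eq:form},
and $\sigma_{F_n}\to\infty$.
Weak convergence is metrizable, so a diagonal argument shows that
$\mathcal C_\kappa$ is closed.

Fix $b,\tau_1,\ldots,\tau_M>0$ such that $f_M$ satisfies
$(\mathrm S_\kappa)$.
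By~\eqref{eq:Lambda}, $f_M$ is a probability density of variance
$V_M=b+2\sum_{j\le M}\tau_j^{-2}$.
We show that its standardization lies in $\mathcal C_\kappa$.

For a large integer $N$, let $Z$ be the largest integer with
$Z!\le\sqrt N$.
Let $m_j$ be the least multiple of $Z!$ exceeding $2\pi N/\tau_j$.
As $N\to\infty$ we have $Z\to\infty$ and $2\pi N/m_j\to\tau_j$. Put
\[
G=(1+q)^{\lceil4bN^2\rceil}\prod_{j=1}^MQ_{2\pi/m_j},\qquad
W=\prod_{j=1}^MW_{m_j},\qquad
B=(1+q)^{\lfloor8v(W)\rfloor}W .
\]
For large $N$, Proposition~\ref{prop:discrete} shows that $G$ is of type
$\kappa$. By Proposition~\ref{prop:block} and Lemma~\ref{lem:weak}, $B$ is
of type~$3$ and
\begin{equation}\label{eq:small}
v(B)\le\frac3{8Z}\sum_{j=1}^Mm_j^2=o(N^2).
\end{equation}
By Lemma~\ref{lem:product}, the product
\[
F=GB=(1+q)^{\lceil4bN^2\rceil+\lfloor8v(W)\rfloor}\,
\Phi_{m_1}\cdots\Phi_{m_M}
\]
is of type $\kappa$. Its coefficients are integers, so it is a CGF.

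By~\eqref{eq:small}, $(X_B-\E X_B)/N$ tends to $0$ in probability, and so
$\widehat B(t/N)\to1$. Then \eqref{eq:hat} and~\eqref{eq:var} give
\[
\widehat F(t/N)\longrightarrow
e^{-bt^2/2}\prod_{j=1}^M\left(1-\frac{t^2}{\tau_j^2}\right),
\qquad \frac{\sigma_F^2}{N^2}\longrightarrow V_M .
\]
By L\'evy's continuity theorem, $\nu_F$ tends to the standardization
of~$f_M$.

\medskip
\noindent\textbf{Step 3. Sufficiency in general.}
Let $\nu$ be a Lee--Yang law of type $\kappa$ and variance one, and let
$\varepsilon>0$.
The density $f=\nu*g_\varepsilon$ has a characteristic function of the
form~\eqref{eq:LY} with $b\ge\varepsilon$.
It satisfies $(\mathrm S_\kappa)$ by Lemma~\ref{lem:smooth}.
By Lemma~\ref{lem:truncate} and Step~2, the standardization of $f_M$ lies
in $\mathcal C_\kappa$ for all large $M$.

As $M\to\infty$, the characteristic function and the variance of $f_M$ tend
to those of $f$. Hence the standardization of $f$ lies in
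$\mathcal C_\kappa$.
Letting $\varepsilon\to0$ gives $\nu\in\mathcal C_\kappa$.
\end{proof}

\section{Applications}

We begin with concrete limit laws and a reformulation of the Riemann
hypothesis. We then turn to two questions about the polynomials
$(1+q)^K\Phi_m$.

Suppose that a symmetric law has an entire characteristic function of order
less than two. By Hadamard's theorem, it is a Lee--Yang law exactly when
this function has only real zeros.

\begin{corollary}\label{cor:examples}
After standardization, the semicircle law and the law with density
proportional to $e^{-x^4}$ are limit laws of log-concave CGFs.
The arcsine law and the law of the total spin of any finite ferromagnetic
Ising model in zero field are limit laws of CGFs.
\end{corollary}

\begin{proof}
On $[-1,1]$, the semicircle and arcsine laws have characteristic functions
$2J_1(t)/t$ and $J_0(t)$. These have order one and only real
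zeros~\cite[Chapter~XV]{Watson}.
The Fourier transform of $e^{-x^4}$ has order $4/3$ and only real
zeros~\cite{Polya}.
In the Ising case the characteristic function is a trigonometric
polynomial, whose zeros are real by the circle theorem~\cite{LY}.
The first two laws in the statement are log-concave.
Now apply Theorem~\ref{thm:main}.
\end{proof}

Riemann's function $\Xi(t)=\xi(\frac12+it)$ is entire of order one.
It is the Fourier transform of the positive even function
\[
\Psi(x)=\sum_{n\ge1}\left(4\pi^2n^4e^{9x/2}-6\pi n^2e^{5x/2}\right)
e^{-\pi n^2e^{2x}};
\]
see~\cite[Section~10.1]{Titchmarsh}.
The Riemann hypothesis says that $\Xi$ has only real zeros.
Theorem~\ref{thm:main} thus yields the following equivalence, which is a
restatement and gives no evidence either way.

\begin{corollary}\label{cor:RH}
The Riemann hypothesis holds if and only if the standardization of the
density $\Psi/\Xi(0)$ is a limit law of CGFs.
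\end{corollary}

For one cyclotomic factor, the construction gives sharp thresholds.

\begin{corollary}\label{cor:threshold}
Let $m=Z!$ and $Z\to\infty$. The least $K$ for which $(1+q)^K\Phi_m$ is a
CGF is asymptotic to $m^2/\pi^2$.
The least $K$ for which it is unimodal, and the least $K$ for which it is
log-concave, are both asymptotic to $3m^2/\pi^2$.
\end{corollary}

\begin{proof}
Fix $b>0$, and put $N=m/(2\pi)$ and
$F=(1+q)^{\lceil bm^2/\pi^2\rceil}\Phi_m$.
For large $Z$ we can write $F=GB$ with
$B=(1+q)^{\lfloor8v(W_m)\rfloor}W_m$.
Since $v(W_m)=o(N^2)$, the factor $G$ has the form in
Proposition~\ref{prop:discrete} with $M=1$ and $\tau_1=1$.
As in Step~2 above, $\widehat F(t/N)$ tends to the Fourier transform of
\[
f_1(x)=b^{-2}(x^2+b^2-b)\,g_b(x),
\]
and $v(F)/N^2\to b+2$.

If $b>1$, then $f_1$ satisfies $(\mathrm S_1)$, so $F$ is a CGF for large
$Z$. If $b<1$, then $f_1(0)<0$ and the limit is not a characteristic
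function, so $F$ has a negative coefficient for large $Z$.

For $b>1$, the maximum of $(\log f_1)''$ is attained at $0$ and equals
$(3-b)/(b^2-b)$.
If $b>3$, then $(\mathrm S_3)$ holds and $F$ is log-concave for large $Z$.
If $1<b<3$, then $f_1$ has a strict local minimum at $0$, so by
Theorem~\ref{thm:main}(2), $F$ is not unimodal for large $Z$.
All three properties are preserved when $K$ increases, and the result
follows.
\end{proof}

Since $v(\Phi_{Z!})\sim(Z!)^2/(2\pi^2)$, the constant $8$ in
Proposition~\ref{prop:block} cannot be replaced by a number less than~$6$.

A CGF with constant term $1$ can be written as $\prod_{i=1}^r[a_i]/[b_i]$
with $a_1\ge\cdots\ge a_r$ and $b_1\ge\cdots\ge b_r$.
Billey and Swanson~\cite{BS24} conjectured that the $a_i$ then weakly
majorize the $b_i$ from both sides, and in particular that
\begin{equation}\label{eq:major}
a_1+\cdots+a_\ell\ge b_1+\cdots+b_\ell\qquad(1\le\ell\le r).
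\end{equation}

\begin{corollary}\label{cor:major}
There is a log-concave CGF for which~\eqref{eq:major} fails.
\end{corollary}

\begin{proof}
Let $\mu$ be the M\"obius function and put
$T(y)=\sum_{d\le y}\mu(d)(1/d-1/y)$. Termwise integration gives
\[
\int_1^\infty T(y)y^{-s}\,dy=\frac1{s(s-1)\zeta(s)}
\qquad(\operatorname{Re}s>1).
\]
The right side is holomorphic at every real $s>0$.
Landau's theorem~\cite[Lemma~15.1]{MV} says that such an integral of a
nonnegative function is singular at its abscissa of convergence.
If $T\ge0$, the integral would therefore be holomorphic for
$\operatorname{Re}s>0$. This is impossible, as $\zeta$ has zeros in that
half-plane. Hence $T(y)<0$ for some $y$, and $y>3$ because $T\ge0$ on
$[1,3]$.

Let $m=\lceil y\rceil!$ and $x=m/y$, so that $x>2$.
By Proposition~\ref{prop:block}, for $K=\lfloor8v(\Phi_m)\rfloor$ the
polynomial
\[
(1+q)^K\Phi_m=\left(\frac{[2]}{[1]}\right)^{K}
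\prod_{d\mid m}[m/d]^{\mu(d)}
\]
is a log-concave CGF. Write $z_+=\max(z,0)$.
Every $d\le y$ divides $m$, so
\[
\sum_i(a_i-x)_+-\sum_i(b_i-x)_+
=\sum_{d\mid m}\mu(d)\left(\frac md-x\right)_+=mT(y)<0 .
\]
This difference is unchanged by cancelling common factors.
Let $\ell\ge1$ be the number of $b_i$ exceeding $x$. Then
\[
\sum_{i\le\ell}(a_i-x)\le\sum_i(a_i-x)_+<\sum_{i\le\ell}(b_i-x),
\]
so~\eqref{eq:major} fails for this $\ell$.
\end{proof}

\end{document}
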